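# A short, self-contained construction of connectivity-$c$ mimicking networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalermsook et al. gave two algorithms that shrink a graph while preserving, up to the value $c$, all minimum cuts among $k$ terminals. One has a small output and the other is fast. We obtain both guarantees with a single deterministic algorithm, which outputs at most $108kc^3$ edges in time $O(m(c^5\log n+c^{O(c)}))$. The proof uses only the max-flow min-cut theorem, Euler tours and elementary linear algebra.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices, none isolated, and $m$ edges. As in [1], capacities are positive integers. Let $T$ be a set of $k$ terminals and $c\ge1$ an integer. For $A\subseteq T$, let $\lambda_G(A)$ be the minimum capacity of a cut separating $A$ from $T\setminus A$. A graph $G'$ containing $T$ is a *connectivity-$c$ mimicking network* of $G$ if
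$$\min(c,\lambda_{G'}(A))=\min(c,\lambda_G(A))\qquad\text{for all }A\subseteq T.$$

**Previous results.** The main theorem of Chalermsook, Das, Kook, Laekhanukit, Liu, Peng, Sellke and Vaz [1, Theorem 1.1] constructs such a network with

1. $O(kc^4)$ edges in time $O(m(c\log n)^{O(c)})$, and
2. $k\cdot O(c)^{2c}$ edges in time $O(mc^{O(c)}\log^{O(1)}n)$.

Liu [2] improved the size in part 1 to $O(kc^3)$, the best bound known. Jiang, Huang, Saranurak and Zhang [3] repaired a gap in the algorithm for part 1 and extended it to hypergraphs. Improving on [2], they also obtain $O(kc^3\log^{3/2}(kc))$ edges in time polynomial in $n$ and $c$.

All these proofs of the polynomial size bounds pass to vertex cuts and use gammoids and representative sets [4]. The algorithms for part 1 also need expander decomposition [5] and a data structure relating terminal partitions to their minimum cuts. Part 2 uses a separate recursion, which needs expander decomposition, a Steiner minimum cut algorithm [6] and a randomized local cut algorithm [7].

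**Our result.**

> **Theorem 1.** A connectivity-$c$ mimicking network with at most $108kc^3$ unit-capacity edges can be computed deterministically in time $O(m(c^5\log n+c^{O(c)}))$.

This implies both parts above, and the proof uses none of the tools just listed. To my knowledge, size $k\cdot\mathrm{poly}(c)$ had not previously been achieved within the running time of part 2. Two ingredients are new.

* Sinks spaced evenly along an Euler tour make flow computations local. This gives a short replacement for expander decomposition (Section 3).
* A one-line rule selects many edges that can be contracted together, with no bookkeeping of terminal partitions (Section 4).

**Borrowed ideas.** The preprocessing and the outer loop (decompose, enumerate local cuts, contract, repeat) come from [1]. Lemma 2 is a form of Liu's bound. Its proof is a direct version of the rank argument of Kratsch and Wahlström [4] and Liu [2], with the network coding equations of [8] in place of gammoids. Inequality (2) is a version of the sample sets of Feige and Mahdian [9], and Euler tour intervals are used for small cuts in [10]. Local augmenting paths appear in [7, 11]. Lemma 4 computes a weak form of unbreakable decomposition [12]; see [13, 14] for fast, but much more involved, algorithms for stronger forms.

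**Notation.** Except for the input, graphs are loopless multigraphs. For a vertex set $X$, write $\bar X$ for its complement, $\delta(X)$ for the set of edges with exactly one end in $X$, and $\operatorname{vol}(X)$ for the sum of its degrees. A *$c$-cut* is a set $\delta(X)$ of at most $c$ edges. Paths may have length zero.

## 2. Few edges have witnesses

A *port* is a token placed on a vertex, to be thought of as a sink of capacity one. A vertex may hold several ports, and $p(X)$ denotes the number of ports on $X$. To *sever* an edge is to delete it and put a new port on each of its ends.

**Definition.** Let $H$ be a graph with ports. A *witness* for an edge $e$ is a $c$-cut $C\ni e$ such that $H-C$ contains $2|C|+2$ edge-disjoint paths ending at distinct ports: one from each end of each edge of $C$, and a second one from each end of $e$.

Let $C$ be a witness for $e$. Three facts are immediate.

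* **(W1)** $C$ remains a witness when ports are added.
* **(W2)** Every cut $C'$ with $e\in C'\subseteq C$ is a witness for $e$.
* **(W3)** If an edge $e'\ne e$ is severed, then $C\setminus\{e'\}$ is a witness for $e$. Indeed, if $e'\in C$, discard its two paths. If a path uses $e'$, stop it at the new port just before $e'$.

> **Lemma 2.** In a graph with $p$ ports, at most $13c^2p$ edges have a witness.

**Proof.** We first prove the bound $4c^2p$ under the assumption that
$$\min(p(X),p(\bar X))<3c\quad\text{whenever }|\delta(X)|\le c.\tag{$*$}$$

*Signals.* Replace each edge by two opposite arcs. For each port add an *input arc*, which enters the port's vertex and has no tail. For each vertex $v$ add an arc $\hat v$, which leaves $v$ and has no head. Let $\operatorname{in}(X)$ consist of the input arcs at $X$ and the arcs from $\bar X$ to $X$.

Choose algebraically independent reals $z_{ab}$, one for each pair of arcs such that the head of $a$ is the tail of $b$. A *signal* is a real function $g$ on the arcs satisfying
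$$g(b)=\sum_a z_{ab}\,g(a)\qquad\text{for every non-input arc }b.\tag{1}$$
Let $W$ be the vector space of signals. The determinants below are integer polynomials in the $z_{ab}$, so each is nonzero as soon as it is nonzero under some substitution.

**(A)** *A signal that vanishes on $\operatorname{in}(X)$ vanishes on all arcs with tail in $X$.*

The equations (1) for these arcs form a square homogeneous system, whose determinant is $1$ at $z=0$. This proves (A). Taking $X$ to be all vertices gives $\dim W\le p$.

**(B)** *If arc-disjoint directed paths begin with input arcs, then any values prescribed on their last arcs are attained by some signal.*

By adding one-arc paths, assume that every input arc begins a path. Then (1) and the $p$ prescriptions form a square system. Substitute $z_{ab}=1$ when $b$ follows $a$ on a path, and $z_{ab}=0$ otherwise. The system now has a unique solution, which is constant on each path and zero elsewhere. So its determinant is nonzero, proving (B).

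*One sparse vector per edge.* For each edge $e=uv$ that has a witness, fix a witness $\delta(X)$. By $(*)$ we may name the sides so that $p(X)<3c$, and the ends so that $u\in X$.

Reverse the witness paths that lie in $X$ and extend them by one arc at each end. They then lead from input arcs to $\hat u$ and to all the arcs from $X$ to $\bar X$. Add the input arcs at $\bar X$ as one-arc paths. By (B), signals attain all values on $\operatorname{in}(\bar X)\cup\{\hat u\}$. Symmetrically, they attain all values on $\operatorname{in}(X)\cup\{\hat v\}$.

The latter set has at most $(3c-1)+c+1=4c$ arcs. Let $W'$ be the span of $4c$ independent Gaussian vectors in $W$. With probability one, the signals in $W'$ already attain all values on that set, for every $e$. Fix such a $W'$. By (A), there are $g_e\in W$ and $h_e\in W'$ with
$$g_e(\hat u)=h_e(\hat v)=1,\qquad g_e(\hat x)=0\ \text{ for }x\notin X,\qquad h_e(\hat x)=0\ \text{ for }x\in X.$$
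Define a vector $\phi_e$, indexed by the edges, by
$$\phi_e(xy)=g_e(\hat x)h_e(\hat y)+g_e(\hat y)h_e(\hat x).$$
Then $\phi_e(e)=1$. Also $\phi_e$ vanishes outside $\delta(X)$, so it has at most $c$ nonzero entries.

Each $\phi_e$ is a value of one fixed bilinear map on $W\times W'$. Hence these vectors span a space of dimension at most $4cp$. Choose a basis from among them. Every edge with a witness lies in the support of some basis vector, so there are at most $4c^2p$ such edges.

*Removing the assumption.* Start with all vertices in one part. While some part can be split into two sets that each hold at least $3c$ ports and are joined by at most $c$ edges, split it and sever those edges. After $r\ge1$ splits there are $r+1$ parts and at most $p+2cr$ ports. Thus $3c(r+1)\le p+2cr$, and so $cr\le p$.

The process therefore ends with at most $p$ severed edges and at most $3p$ ports, and every part satisfies $(*)$. By (W3) and (W2), an unsevered edge that had a witness still has one within its part. The total is at most $p+4c^2\cdot3p\le13c^2p$. ∎

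The algorithm never computes signals. It needs only the count in Lemma 2.

## 3. Making small cuts local

Let $H$ be a graph and $s\ge1$ an integer. In each component, replace every edge by two opposite arcs, take an Euler tour, and number its arcs $1,2,\dots$. Put a port on the head of each arc whose number is divisible by $s$. We call these the *tour ports of spacing $s$*. There are at most $2|E(H)|/s$ of them, and they are found in linear time.

The ports chop each closed tour into *segments*. A segment is a walk of fewer than $2s$ arcs that ends at its own port. A component of volume less than $s$ has no tour ports and no segments.

If these are the only ports, then every vertex set $S$ within one component satisfies
$$\left|\,p(S)-\operatorname{vol}(S)/s\,\right|\le|\delta(S)|+1.\tag{2}$$
Indeed, the $\operatorname{vol}(S)$ arcs with head in $S$ form at most $|\delta(S)|+1$ maximal intervals of the numbering, since each interval begins with arc $1$ or with an arc from $\bar S$ to $S$. The number of multiples of $s$ in an interval of length $\ell$ is within $1$ of $\ell/s$.

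> **Lemma 3.** Let $H$ carry the tour ports of spacing $s$, and possibly other ports. Consider a flow problem in one component, where at most $d$ edges are deleted, the other edges have a common positive integer capacity, $O(ds)$ given sources have integer or infinite supplies, and each port can absorb one unit. In time $O(d^2s)$ we can find a flow of value $d$ or, if there is none, a minimum cut.

**Proof.** Augment one unit at a time. Call a segment *fresh* if its port is unused and it contains no deleted edge. We maintain the invariant that no flow has been pushed along an arc of a fresh segment. All such arcs therefore have residual capacity.

Search the residual graph from the sources that have supply left. Stop on reaching an unused port, or on seeing an arc of a fresh segment leave a reached vertex. In the second case, continue along that segment to its port. The resulting walk repeats no arc, so we can push one unit along it. If we followed a fresh segment, it is now no longer fresh, so the invariant holds. If the search runs out without stopping, the reached vertices form the source side of a minimum cut.

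At most $3d$ segments are not fresh: $d$ because of used ports and $2d$ because of deleted edges. So each of the at most $d$ searches scans $O(ds)$ arcs. This bound also holds in a component with no segments. At the end we undo all changes, so the next call needs no initialization. ∎

Call $R\subseteq E(G)$ *$q$-good* if, for every $c$-cut $\delta_G(X)$ of $G$ and every component $Y$ of $G-R$, one of $Y\cap X$ and $Y\setminus X$ has volume at most $q$ in $G-R$. Only cuts of $G$ itself are considered here, so every superset of a $q$-good set is $q$-good.

> **Lemma 4.** Let $G$ have $M\ge2$ edges and no isolated vertices, and let $s_0$ be a power of two. A $15cs_0$-good set of at most $36cM/s_0$ edges can be found in time $O(c^2M\log M)$.

**Proof.** Start with $R=\emptyset$, which is $M$-good. Let $s$ run downward through the powers of two in $[s_0,2M]$, and perform the following step for each.

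> Give $H=G-R$ the tour ports of spacing $s$ and no others, and put
> $$f(Z)=4|\delta_H(Z)|+p(Z).$$
> For each segment $K$, minimize $f$ over the subsets of its component that contain all vertices of $K$. If the minimum is at most $36c$, let $Z_K$ be a minimizer. Finally, add all the cuts $\delta_H(Z_K)$ to $R$.

Each minimization is one call to Lemma 3, with capacity $4$, infinite supply on the vertices of $K$, and $d=36c+1$. There are at most $2M/s$ segments, and $|\delta_H(Z_K)|\le9c$. So the step takes time $O(c^2M)$ and adds at most $18cM/s$ edges. Summing over $s$ gives the stated size and time.

It remains to show that the step turns a $30cs$-good set into a $15cs$-good set. Let $\delta_G(X)$ be a $c$-cut. Let $Y'$ be a component after the step, and $Y\supseteq Y'$ the component of $H$ containing it. Below, volumes and boundaries are taken in $H$; the step can only decrease volumes.

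By symmetry, assume that $S=Y\cap X$ has volume at most $30cs$. Since $|\delta(S)|\le c$, inequality (2) gives $p(S)\le32c$, and hence $f(S)\le36c$.

*Case 1: no segment lying entirely in $S$ meets $Y'$.* If $Y$ has no segments, its volume is less than $s$. Otherwise, each arc with head in $Y'\cap S$ lies on a segment that crosses $\delta(S)$. There are at most $2c$ such segments, so $\operatorname{vol}(Y'\cap X)\le4cs$.

*Case 2: some segment $K$ lying entirely in $S$ meets $Y'$.* Since $f(S)\le36c$, the set $Z=Z_K$ exists. Its boundary was added to $R$, so $Y'\subseteq Z$. Both $\delta(Z\cap S)$ and $\delta(Z\setminus S)$ are contained in $\delta(Z)\cup\delta(S)$. As $Z\cap S$ also contains $K$, minimality gives
$$f(Z)\le f(Z\cap S)\le f(Z)+4c-p(Z\setminus S).$$
Thus $p(Z\setminus S)\le4c$, while $|\delta(Z\setminus S)|\le10c$. By (2),
$$\operatorname{vol}(Y'\setminus X)\le\operatorname{vol}(Z\setminus S)\le(4c+10c+1)s\le15cs.\qquad∎$$

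## 4. Proof of Theorem 1

**Preprocessing.** If two vertices are joined by total capacity $w$, join them instead by $\min(w,c)$ unit edges. Then move each terminal to a new vertex, joined to the old one by $c$ parallel edges. Neither operation changes any value $\min(c,\lambda(A))$. The graph now has $O(c\min(m,n^2))$ edges, of which exactly $kc$ meet a terminal. Those $kc$ edges will never be contracted.

Let $s$ be the least power of two that is at least $2000c^3$, and let $q=15cs=O(c^4)$. Call a witness *small* if it equals $\delta(S)$ for a connected set $S$ of volume at most $q$.

**Algorithm.** While the current graph $G$ has $M>108kc^3$ edges, perform the following round.

1. Let $R$ consist of the $q$-good set from Lemma 4 (with $s_0=s$) and all edges that meet a terminal. Then $R$ is $q$-good and $|R|\le kc+36cM/s$.
2. Form $H$ from $G$ by severing $R$ and then adding the tour ports of spacing $s$. Set $F=\emptyset$.
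3. Examine each edge $e$ of $H$ once. **If $e$ has no small witness, add it to $F$ and put a new port on each of its ends.** The edge stays in $H$.
4. Contract $F$ in $G$. Discard loops, isolated vertices and all ports.

### Each round is safe

Contraction cannot decrease $\lambda(A)$. So it suffices to show the following for each $A\subseteq T$ with $j=\lambda_G(A)\le c$: some minimum cut between $A$ and $T\setminus A$ avoids $F$.

This holds when $F=\emptyset$. Suppose it first fails when an edge $e$ is added, and let $F$ denote the set just before that moment. Take a minimum cut $C=\delta_G(X)$ that avoids $F$. Then $e\in C$.

Add to $G$ one parallel copy of each edge of $F\cup\{e\}$. Every minimum cut grows, so by Menger's theorem there are now $j+1$ edge-disjoint paths from $A$ to $T\setminus A$. The boundary of $X$ consists of $C$ and the copy of $e$, so each path uses exactly one of these $j+1$ edges. Removing those edges leaves edge-disjoint paths to terminals: one from each end of each edge of $C$, and a second one from each end of $e$.

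Discard the paths that belong to edges of $C\cap R$. Each remaining path runs from a nonterminal to a terminal, so it contains an edge of $R$. Stop it just before its first edge that lies in $R$ or is a copy of an edge of $F$. The shortened path lies in $H$ and ends at a port created for that edge in step 2 or step 3. These ports are distinct, because the paths were edge-disjoint. Hence $\delta_H(X)=C\setminus R$ was a witness for $e$ when $e$ was examined.

Let $Y$ be the component of $H$ containing $e$. Since $R$ is $q$-good, we may assume that $\operatorname{vol}_H(Y\cap X)\le q$, replacing $X$ by $\bar X$ if necessary. Let $S$ be the component of $H[X]$ that contains an end of $e$. Then $S\subseteq Y\cap X$ and $e\in\delta_H(S)\subseteq\delta_H(X)$. By (W2), $\delta_H(S)$ was a small witness for $e$. So $e$ was not added to $F$, a contradiction.

### Each round makes progress

At the end of step 3, $H$ has at most $2|R|+2|F|+2M/s$ ports. By (W1), every edge of $H$ outside $F$ still has a witness. Lemma 2 gives
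$$
\begin{aligned}
M&\le|R|+|F|+26c^2\,(|R|+|F|+M/s)\\
&\le27c^2\,(|F|+kc+37cM/s)\\
&\le27c^2|F|+M/4+M/2,
\end{aligned}
$$
where the last line uses $M>108kc^3$ and $s\ge2000c^3$. So the round removes at least $|F|\ge M/(108c^2)$ edges. The algorithm therefore terminates, and its output is a connectivity-$c$ mimicking network with at most $108kc^3$ edges.

### Running time

To test whether $e$ has a small witness, we list the connected sets $S$ that contain exactly one end of $e$ and satisfy $\operatorname{vol}(S)\le q$ and $|\delta(S)|\le c$. Such a set is found by a breadth-first search from that end, which scans at most $q$ arcs and declines to follow at most $c$ of them. For each end we try all choices of which scans to decline, abandoning any search that exceeds $q$ scans. There are at most $(q+1)^c$ choices.

For each candidate $S$, one call to Lemma 3 decides whether $\delta(S)$ is a witness. Delete $\delta(S)$, use unit capacities, place one unit of supply at the start of each required path, and set $d=2|\delta(S)|+2$. An integral flow of value $d$ exists exactly when the required paths do.

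Since $q=O(c^4)$, step 3 costs $O(c^{O(c)})$ per edge. With Lemma 4, a round costs $O(M(c^2\log M+c^{O(c)}))$, where $\log M=O(\log(cn))$. Each round multiplies $M$ by at most $1-1/(108c^2)$, so the values of $M$ sum to $O(c^3m)$. The total time is $O(m(c^5\log n+c^{O(c)}))$. This proves Theorem 1. ∎
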